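\documentclass[aip,amsmath,amssymb,preprint]{revtex4-1}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}[1][Proof]{\par\noindent\textit{#1.} }{\hfill$\square$\par\medskip}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\rv}[1]{\langle #1\rangle_{m}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Every sinusoidal adaptation rule can synchronize a heterogeneous Kuramoto network with triadic couplings: the exact threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Large networks of nonidentical phase oscillators with adaptive triadic couplings are proved to have stable synchronous states for every phase shift of the adaptation rule, including the anti-Hebbian one, if coupling and adaptation are strong enough. For uniformly distributed frequencies, the critical coupling strength is found explicitly for all rules. Below it, every synchronous state is unstable. Above it, stable states exist at any adaptation rate for one half of the rules, and at sufficiently high rates for the other half. With pairwise couplings, the second half of the rules never gives stable synchronization.
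\end{abstract}

\maketitle

\begin{quotation}
In an adaptive network, the plasticity rule decides whether elements that act together become more or less strongly coupled. It is natural to expect that only rules close to the Hebbian one can hold a network in synchrony. For large networks with pairwise interactions this is true. We show that it fails for interactions in triples. Each oscillator can then lock to the mean field in several ways, and a network that sorts its oscillators among these by natural frequency can compensate for any phase shift of the rule. We determine exactly how strong the coupling has to be.
\end{quotation}

\section{Introduction}

Synchronization in networks whose couplings evolve together with the nodes is best understood for identical elements. There the stability problem splits into low-dimensional blocks, both for pairwise\cite{berner19,berner21} and for higher-order\cite{anwar} interactions. For nonidentical oscillators with pairwise Hebbian plasticity, it reduces to that of the classical Kuramoto model.\cite{bronski}

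Fixed triadic couplings produce multistability and abrupt desynchronization.\cite{skardal} The spectrum of the resulting cluster states is known when there is no phase lag,\cite{xu} and a phase lag has been treated by self-consistency arguments.\cite{moyal} Kachhvah and Jalan\cite{kachhvah} introduced Hebbian adaptation of the triadic weights. The work closest to ours is that of Emelianova and Nekorkin,\cite{source} who considered a family of rules labeled by an angle $\beta$; see Ref.~\onlinecite{review} for a survey of the area. By simulation and a mean-field calculation, they found two-cluster synchronization in an interval of rules around the Hebbian value $\beta=3\pi/2$. Their stability argument concerns one oscillator in a frozen mean field, with the weights eliminated. It leaves open whether the full network is stable, where exactly the boundary lies, and whether other rules can synchronize.

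We answer these questions. The class of rules that admit stable synchronization turns out to be the whole circle of values of $\beta$. For uniform frequencies we find the optimal coupling threshold over all synchronous states. Stability is proved for finite networks, with all weights treated as dynamical variables.

We use several known ideas. Locking on several branches, described by a frequency-dependent indicator function, goes back to Daido\cite{daido} and to Komarov and Pikovsky.\cite{komarov} Clusters sorted by frequency were recently studied, numerically and by self-consistency, for a mixture of fixed pairwise and repulsive triadic couplings.\cite{peteri} The parametric treatment of a complex self-consistency equation follows Refs.~\onlinecite{omelchenko,pikovsky}, and the use of a low-rank Jacobian follows Refs.~\onlinecite{mirollo,xu}. The new steps are the optimization over all branch assignments and the proof that the optimal ones give stable states of the adaptive system.

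Section~\ref{sec:model} gives the model and the results. Section~\ref{sec:states} treats synchronous states of a finite network, and Sec.~\ref{sec:mf} relates them to the mean-field limit. Stable states are constructed in Sec.~\ref{sec:region}. Section~\ref{sec:loss} shows that the threshold cannot be lowered, and Sec.~\ref{sec:concl} concludes.

\section{The model}\label{sec:model}

We study the all-to-all network of Ref.~\onlinecite{source},
\begin{equation}\label{model}
\dot\theta_i=\omega_i+\frac{\Lambda}{N^d}\sum_{\mathbf j}\kappa_{i\mathbf j}\sin\varphi_{i\mathbf j},\qquad
\dot\kappa_{i\mathbf j}=-\varepsilon\bigl[\kappa_{i\mathbf j}+\sin(\varphi_{i\mathbf j}+\beta)\bigr],
\end{equation}
where $\mathbf j\in\{1,\dots,N\}^d$, $\varphi_{i\mathbf j}=\theta_{j_1}+\dots+\theta_{j_d}-d\theta_i$, and $\Lambda,\varepsilon>0$. Couplings are triadic for $d=2$ and pairwise for $d=1$. We take $d=2$ unless stated otherwise. Let $\alpha\in[-\pi,\pi]$ equal $\beta-3\pi/2$ modulo $2\pi$, so that $\cos\alpha=-\sin\beta$. The Hebbian rule is $\alpha=0$, and the anti-Hebbian rule is $|\alpha|=\pi$.

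The empirical distribution of the $\omega_i$ is assumed to converge, as $N\to\infty$, to a compactly supported law $g$, and all $\omega_i$ lie in the smallest interval containing its support. Independent samples from $g$ satisfy this almost surely.

A \emph{synchronous state} is a solution with $\dot\theta_i=\Omega$ for all $i$ and constant weights. It is \emph{stable} if the Jacobian has a simple zero eigenvalue, due to the common phase shift, and all other eigenvalues have negative real part. Such a state is orbitally exponentially stable against small perturbations of all phases and weights. It is \emph{unstable} if some eigenvalue has positive real part.

To state the threshold, put
\begin{align*}
a(v)&=\int_0^v\cos\tfrac u2\cos u\,du=\sin\tfrac v2+\tfrac13\sin\tfrac{3v}2,\qquad a_0=a(\tfrac\pi2)=\tfrac{2\sqrt2}3,\\
b(v)&=\int_v^{\pi/2}\sin\tfrac u2\cos u\,du=a_0-\cos\tfrac v2+\tfrac13\cos\tfrac{3v}2 .
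\end{align*}
Define two curves parametrically:
\begin{align}
\Lambda_1&=\frac{4\Delta(1+\sin v)}{(a_0+a)^2+b^2},& |\alpha|&=2\arg(a_0+a+ib),& -\tfrac\pi2&<v\le\tfrac\pi2,\label{L1}\\
\Lambda_2&=\frac{2\Delta}{a^2+b^2},& |\alpha|&=2\arg(a+ib),& 0&\le v\le\tfrac\pi2 .\label{L2}
\end{align}
On each curve $|\alpha|$ decreases strictly with $v$ (see Sec.~\ref{sec:region}). It covers $[0,\pi/2)$ on the first and $[0,\pi]$ on the second. Set $\Lambda_1=\infty$ for $|\alpha|\ge\pi/2$, and
\begin{equation}
\Lambda_c(\beta)=\min(\Lambda_1,\Lambda_2).
\end{equation}
This is finite for every $\beta$.

\begin{theorem}\label{th1}
Let $g$ be uniform on $[-\Delta,\Delta]$, and fix $\beta,\Lambda,\varepsilon$. The following hold for all sufficiently large $N$.
\begin{enumerate}
\item[(a)] If $\Lambda>\Lambda_c(\beta)$ and $\varepsilon>3\Lambda\sin\beta$, there is a stable synchronous state. Its order parameter $R_2=|N^{-1}\sum_je^{2i\theta_j}|$ stays bounded away from zero as $N\to\infty$.
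\item[(b)] If $\Lambda<\Lambda_c(\beta)$, every synchronous state is unstable.
\item[(c)] If $\sin\beta>0$ and $\varepsilon<\Lambda\sin\beta-[2\Lambda\Delta^2/(1-|\cos\beta|)]^{1/3}$, every synchronous state is unstable.
\item[(d)] If the couplings are pairwise and $\sin\beta\ge0$, every synchronous state is unstable.
\end{enumerate}
\end{theorem}

For $\pi\le\beta\le2\pi$, the condition on $\varepsilon$ in (a) is automatic. The next result shows that the uniform distribution is not special.

\begin{theorem}\label{th2}
Let $g$ have positive variance. For every $\beta$ and $\delta>0$ there is $\Lambda_0$ with the following property. If $\Lambda>\Lambda_0$ and $\varepsilon>(1+\delta)\Lambda\sin\beta$, then a stable synchronous state exists for all sufficiently large $N$.
\end{theorem}

\section{Stationary states of the network}\label{sec:states}

\subsection{Locking equations}

Let $\av{\cdot}$ denote the average over oscillators. In a synchronous state, $\kappa_{i\mathbf j}=\cos(\varphi_{i\mathbf j}+\alpha)$. For $d=1,2$ write
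\[
\av{e^{2i\theta}}=Re^{i\Psi},\quad y_i=2\theta_i-\Psi,\quad u_i=d\,y_i-\alpha,\quad c_i=\cos u_i,\quad s_i=\sin u_i ,
\]
where $R=R_2$. Since $2\cos(\varphi+\alpha)\sin\varphi=\sin(2\varphi+\alpha)-\sin\alpha$, the state is characterized by
\begin{equation}\label{lock}
K\sin u_i=\omega_i-\nu,\qquad K=\tfrac12\Lambda R^d,\qquad \av{e^{iy}}=R,
\end{equation}
with $\nu=\Omega+\frac12\Lambda\sin\alpha$. In particular $2K\ge\max\omega_i-\min\omega_i$, so $R>0$ for nonidentical oscillators.

For $d=2$, the angle $u_i\in(-\pi,\pi]$ determines $y_i$ only up to a sign: $e^{iy_i}=\sigma_ie^{i(u_i+\alpha)/2}$ with $\sigma_i=\pm1$. The last two equations in \eqref{lock} become
\begin{equation}\label{self}
\Lambda Z^2=2Ke^{-i\alpha},\qquad Z=\av{\sigma e^{iu/2}} .
\end{equation}
Conversely, a solution of \eqref{self} with $K>0$ and $K\sin u_i=\omega_i-\nu$ gives a synchronous state with $R=|Z|$, after reversing all signs if necessary.

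Each $\theta_i$ is determined modulo $\pi$, and reversing $\sigma_i$ shifts it by $\pi/2$. Equal signs thus give the two-cluster states of Ref.~\onlinecite{source}, and mixed signs give up to four clusters. Equation \eqref{self} is complex and involves the collective frequency through $\nu$. The calculation in Ref.~\onlinecite{source} omits $\Omega$ and keeps one real equation.

\subsection{Spectrum of the full system}

Perturbations $\xi$ of the phases and $\zeta$ of the weights obey $\dot\xi=\mathcal A\xi+\mathcal B\zeta$ and $\dot\zeta=\varepsilon\mathcal C\xi-\varepsilon\zeta$. Here $\mathcal A\xi$ and $\mathcal{BC}\xi$ are $\Lambda$ times the averages over $\mathbf j$ of $\delta\varphi_{i\mathbf j}$, weighted respectively by
\[
\cos(\varphi+\alpha)\cos\varphi=\tfrac12[\cos(2\varphi+\alpha)+\cos\alpha],\qquad
-\sin(\varphi+\alpha)\sin\varphi=\tfrac12[\cos(2\varphi+\alpha)-\cos\alpha].
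\]
Using $2\varphi_{i\mathbf j}+\alpha=y_{j_1}+\dots+y_{j_d}-u_i$, we obtain
\[
\mathcal A=-dKM-\tfrac12d\Lambda\cos\alpha\,\Pi,\qquad \mathcal{BC}=-dKM+\tfrac12d\Lambda\cos\alpha\,\Pi,
\]
where $\Pi\xi=\xi-\av\xi$ and
\begin{equation}\label{M}
M_{ij}=c_i\delta_{ij}-\frac{\cos(y_j-u_i)}{NR}.
\end{equation}
By the Schur complement formula, the characteristic polynomial of the Jacobian is
\[
(\lambda+\varepsilon)^{N^{d+1}-N}\det\bigl[\lambda(\lambda+\varepsilon)+dK(\lambda+2\varepsilon)M+\tfrac12d\Lambda\lambda\cos\alpha\,\Pi\bigr].
\]
Both $M$ and $\Pi$ annihilate constant vectors, and $\Pi$ is the identity modulo constants. Let $m_1,\dots,m_{N-1}$ be the eigenvalues of $M$ modulo constants. The spectrum then consists of one zero, copies of $-\varepsilon$, and the roots of
\begin{equation}\label{quad}
\lambda^2+(\gamma+z)\lambda+2\varepsilon z=0,\qquad z=dKm_n,\quad \gamma=\varepsilon-\tfrac12d\Lambda\sin\beta .
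\end{equation}
This analogue of the master stability equation\cite{berner21} is exact for arbitrary $N$, $\varepsilon$ and natural frequencies, whenever $R>0$.

For $0<\psi<\pi/2$, let $\Sigma_\psi=\{m\ne0:|\arg m|<\psi\}$.

\begin{lemma}\label{sector}
If all $m_n\in\Sigma_\psi$ and $\gamma>2\varepsilon\tan^2(\psi/2)$, the state is stable. For $d=2$ and $\psi=\pi/3$, the second condition reads $\varepsilon>3\Lambda\sin\beta$.
\end{lemma}

\begin{pf}
Write $z=z_1+iz_2$, so that $z_1>0$. The Routh--Hurwitz conditions for \eqref{quad} are $\gamma+z_1>0$ and
\[
z_1(\gamma+z_1)^2+z_2^2(\gamma+z_1-2\varepsilon)>0 .
\]
The first holds, and so does the second if $\gamma+z_1\ge2\varepsilon$. Otherwise, $|z_2|\le z_1\tan\psi$ bounds the left side from below by
\[
z_1(\gamma-z_1\sec\psi)^2+z_1^2(1+\sec\psi)^2\bigl[\gamma-2\varepsilon\tan^2(\psi/2)\bigr],
\]
which is positive.
\end{pf}

\subsection{Characteristic function}

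Let $d=2$, let $m$ be one of the $m_n$ that differs from all $c_i$, and write $\rv f=\av{f/(c-m)}$. There is a nonconstant $\xi$ for which $M\xi-m\xi$ is constant. By adding a constant to $\xi$ we arrange $\av{\xi\cos y}=0$. Then $(c_i-m)\xi_i=A+Bs_i$, where $RB=\av{\xi\sin y}$ and $(A,B)\ne0$. These two constraints on $\xi$ form a linear system for $(A,B)$, whose determinant must vanish:
\[
D(m):=R\rv{\cos y}-\rv{\cos y}\rv{s\sin y}+\rv{\sin y}\rv{s\cos y}=0 .
\]

The function $D$ is the average, over pairs of oscillators (one primed), of
\[
\frac{(c'-m)\cos(y-y')-s\sin(y-y')}{(c-m)(c'-m)} .
\]
Put $u_\pm=(u\pm u')/2$. After symmetrization, the numerator is $\sigma\sigma'$ times
\begin{align}
\cos u_+\cos2u_--m\cos u_-&=\frac{s(c-m)+s'(c'-m)}{2\sin u_+}\label{kernel}\\
&=(c+c'-1-m)\cos\tfrac u2\cos\tfrac{u'}2+(c+c'+1-m)\sin\tfrac u2\sin\tfrac{u'}2.\notag
\end{align}
The last form gives
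\begin{equation}\label{D}
D(m)=\rv{\sigma\cos\tfrac u2}\rv{\sigma(2c-1-m)\cos\tfrac u2}+\rv{\sigma\sin\tfrac u2}\rv{\sigma(2c+1-m)\sin\tfrac u2}.
\end{equation}
We set $\hat D=(1-m)D$, so that $\hat D(\infty)=|Z|^2$. Let $\Gamma_\psi$ be the complement of $\Sigma_\psi$ in the Riemann sphere. It is compact.

\section{Mean-field approach}\label{sec:mf}

A \emph{profile} consists of $\nu$, a number $K\ge\max|\omega-\nu|$ (the maximum is over the support of $g$), and a measurable function $\sigma(\omega)\in[-1,1]$. The function represents the mean sign at frequency $\omega$. Put $u=\arcsin[(\omega-\nu)/K]$, and define $Z$ and $D$ as in \eqref{self} and \eqref{D}, averaging over $g$. The next two lemmas pass between profiles and finite networks.

\begin{lemma}\label{realize}
Suppose a profile satisfies \eqref{self}, $K>\max|\omega-\nu|$, $\sigma$ is continuous $g$-almost everywhere, and $\hat D\ne0$ on $\Gamma_\psi$. Then for all large $N$ there is a synchronous state with all $m_n\in\Sigma_\psi$. Its order parameter tends to $|Z|$.
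\end{lemma}

\begin{pf}
Order the frequencies. Choose $\sigma_i=\pm1$ successively so that the partial sums of $\sigma_i-\sigma(\omega_i)$ stay in $[-1,1]$. Summation by parts gives $N^{-1}\sum\sigma_if(\omega_i)\to\int\sigma f\,dg$, uniformly over bounded families of uniformly Lipschitz functions $f$.

Regard $F=Z/\sqrt K$ as a function of $(K,\nu)$, with $\sigma(\omega)$ fixed. Its finite-$N$ version converges to it uniformly near the given point. We have
\[
\partial_KF=-\frac{\av{\sigma e^{3iu/2}/c}}{2K^{3/2}},\qquad \partial_\nu F=-\frac{i\av{\sigma e^{iu/2}/c}}{2K^{3/2}} .
\]
By the left side of \eqref{kernel}, the Jacobian determinant is $D(0)/(4K^3)\ne0$. The Brouwer degree is preserved under small uniform perturbations. Hence the finite-$N$ equation \eqref{self} has solutions $(K_N,\nu_N)\to(K,\nu)$.

For these states, all $c_i$ lie in a fixed compact subset of $(0,1]\subset\Sigma_\psi$. Therefore $\hat D_N\to\hat D$ uniformly on $\Gamma_\psi$. For large $N$, $\hat D_N$ has no zeros there, and so no $m_n$ lies there.
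\end{pf}

\begin{lemma}\label{necessary}
Let $d=1$ or $2$, let $g$ have positive variance, and fix $\beta,\Lambda,\varepsilon$. Suppose that for infinitely many $N$ some synchronous state is not unstable. Then there are $K>0$, $\nu$, $R>0$, and a joint law of $(\omega,y)$ with first marginal $g$, that satisfy \eqref{lock}. On the support of this law,
\begin{equation}\label{nec}
c\ge0,\qquad \gamma+dKc\ge0 .
\end{equation}
For $d=2$, this gives a profile satisfying \eqref{self}.
\end{lemma}

\begin{pf}
By \eqref{lock}, $K$ and $R$ are bounded above and away from zero, and $\nu$ is bounded. Pass to a subsequence along which they and the empirical law of $(\omega_i,y_i)$ converge. The limit satisfies \eqref{lock}.

The matrix $M$ differs from $\operatorname{diag}(c_i)$ by a matrix of rank at most two and Frobenius norm at most $1/R$. Its spectrum is therefore bounded, and $N^{-1}\operatorname{tr}M^p-\av{c^p}\to0$ for each $p\in\mathbb N$. Schur's inequality gives
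\[
\sum_n(\Ima m_n)^2\le\|\tfrac12(M-M^T)\|_F^2\le R^{-2}.
\]
Any limit of the empirical law of the $m_n$ is thus supported on the real line and has the moments of $c$. So it equals the limit law of $c$.

It follows that each $c$ in the support is a limit of eigenvalues $m_n$. By continuity, \eqref{quad} with the real value $z=dKc$ has no root with positive real part. Its coefficients are then nonnegative, which is \eqref{nec}. Since $c\ge0$, we have $u=\arcsin[(\omega-\nu)/K]$. For $d=2$, let $\sigma(\omega)$ be the conditional mean of the sign.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{th1}(d)]
For $d=1$, Lemma~\ref{necessary} gives $R\cos\alpha=\av{\cos u}>0$. This is impossible when $\sin\beta\ge0$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{th2}]
Let $\nu$ and $V$ be the mean and variance of $g$. Take $\sigma=p/K+q(\omega-\nu)$. As $K\to\infty$, the real-linear map $(p,q)\mapsto KZ$ tends to $p+iqV/2$. So for a small fixed $\rho>0$ and all large $K$, we can solve $KZ=\rho e^{-i\alpha/2}$ with $|\sigma|\le1$. This is \eqref{self} with $\Lambda=2K^3/\rho^2$, which takes all large values.

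Since $c=1+O(K^{-2})$, Eq.~\eqref{D} gives
\[
K^2\hat D(m)\to\rho^2\Bigl[\cos^2\frac\alpha2+\frac{3-m}{1-m}\sin^2\frac\alpha2\Bigr]=\rho^2\,\frac{2-\cos\alpha-m}{1-m}
\]
uniformly on any $\Gamma_\psi$. The limit has no zeros there. Choose $\psi$ with $2\tan^2(\psi/2)<\delta/(1+\delta)$ and apply Lemmas~\ref{realize} and~\ref{sector}.
\end{pf}

Heterogeneity is essential here. For identical oscillators with $R$ bounded away from zero, the proof of Lemma~\ref{necessary} gives a single value of $u$, and \eqref{self} forces $\cos\alpha=\cos u\ge0$.

\section{Synchronization region}\label{sec:region}

From now on $g$ is uniform. A profile is then an interval $[u_0,u_1]\subset[-\pi/2,\pi/2]$ together with a function $\sigma(u)\in[-1,1]$. With $\ell=\sin u_1-\sin u_0$, we have $K=2\Delta/\ell$ and $dg=\cos u\,du/\ell$. Equation \eqref{self} becomes
\begin{equation}\label{J}
\Lambda J^2=4\Delta e^{-i\alpha},\qquad J=\frac{I}{\sqrt\ell},\qquad I=\ell Z=\int_{u_0}^{u_1}\sigma e^{iu/2}\cos u\,du .
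\end{equation}
The change $\sigma\to-\sigma$ reverses the sign of $J$. The reflection $u\to-u$ conjugates $J$, and so exchanges $\alpha$ and $-\alpha$. Neither affects $D$.

Two types of profile are needed.
\begin{itemize}
\item Type I: $\sigma=1$ on $[-v,w]$, where $-w<v\le w\le\pi/2$.
\item Type II: $\sigma=\sgn(u+v)$ on $[-w,w]$, where $w=\pi/2$ and $0\le v\le\pi/2$.
\end{itemize}
Type I with $w=\pi/2$ has $I=a_0+a+ib$ and gives the curve \eqref{L1}. Increasing $v$ adds to $I$ a term of smaller argument, so $\arg I$ decreases. Type II has $I=2(a+ib)$ and gives the curve \eqref{L2}. Here $a$ increases and $b$ decreases with $v$, so $\arg I$ again decreases.

\begin{lemma}\label{zeros}
For profiles of types I and II, $\hat D$ is continuous and has no zeros on $\Gamma_{\pi/3}$.
\end{lemma}

\begin{pf}
By conjugation, assume $\Ima m\ge0$. For $c>0$, the M\"obius map $k=c/(c-m)$ sends the sector $\pi/3\le\arg m\le\pi$ onto the convex set
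\[
\mathcal K=\Bigl\{k:\ \Ima k\ge0,\ \Bigl|k-\frac12-\frac i{2\sqrt3}\Bigr|\le\frac1{\sqrt3}\Bigr\}.
\]
This set contains $0$, and its other points satisfy $|k|\le2/\sqrt3$ and $0\le\arg k\le2\pi/3$. We have $\ell\rv f=\int fk\,du$ and $(1-m)k=c+(1-c)k$. Continuity of $\hat D$ follows by dominated convergence. Also $\hat D(\infty)=|Z|^2\ne0$, so we may take $m$ finite.

For type I with $v\le0$, all $u$ are nonnegative. By \eqref{kernel}, $D$ is the pair average of $s'/[(c-m)\sin u_+]$. This is a positive combination of nonzero points of $\mathcal K$, so it does not vanish.

Now let $v\ge0$. Extend $\sigma$ by zero, and put $E=\sigma(u)+\sigma(-u)$ and $O=\sigma(u)-\sigma(-u)$ for $0<u<\pi/2$. Then
\[
\text{type I: } E=\mathbf 1_{(0,v)}+\mathbf 1_{(0,w)},\ O=\mathbf 1_{(v,w)};\qquad
\text{type II: } E=2\cdot\mathbf 1_{(0,v)},\ O=2\cdot\mathbf 1_{(v,w)}.
\]
Define
\[
I_+=\int Ec\cos\tfrac u2\,du,\qquad I_-=\int Oc\sin\tfrac u2\,du,\qquad T=\int O\sin\tfrac u2\,du,
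\]
and define $\rho$ by $\rho I_+=\int E(1-c)\cos\frac u2\,du$. For $0\le x\le\pi/2$ and $t=\sin(x/2)$,
\[
\int_0^x(1-c)\cos\tfrac u2\,du=\tfrac43t^3\le\tfrac12\bigl(2t-\tfrac43t^3\bigr)=\tfrac12a(x).
\]
Hence $0\le\rho\le1/2$. Equation \eqref{D} becomes
\begin{equation}\label{two}
\ell^2\hat D=I_+^2(1-\rho^2k_1^2)+\bigl[I_-+(T-I_-)k_2\bigr]\bigl[I_-+(T+I_-)k_3\bigr],
\end{equation}
where $k_1,k_2,k_3\in\mathcal K$ are weighted means of $k$. Note that $|\rho^2k_1^2|\le1/3$.

\emph{Case $v\ge\pi/3$.} Here $I_+\ge2a(\pi/3)=5/3$, so the first term of \eqref{two} has modulus at least $50/27$. Also $T\le2(\sqrt3-\sqrt2)<2/3$ and $I_-\le T/2$. The second term therefore has modulus at most $\frac43T(T+2I_-)<32/27$, and the sum is not zero.

\emph{Case $v\le\pi/3$.} If $T=0$, only the first term is present, and it is not zero. Otherwise $I_-/T$ is a weighted mean of $c$ on $(v,w)$, which decreases in both $v$ and $w$. Thus
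\[
I_-/T\ge b(\pi/3)/(\sqrt3-\sqrt2)>1/5 .
\]
Each bracket in \eqref{two}, divided by $I_-$, then lies in $1+6\mathcal K$. This set is contained in the disk with center $4+i\sqrt3$ and radius $2\sqrt3$. So each bracket is nonzero, with argument between $0$ and
\[
\arctan(\sqrt3/4)+\arcsin\sqrt{12/19}<77^\circ .
\]
The first term is zero or has argument within $\arcsin(1/3)<20^\circ$ of zero. Both terms lie in the cone $[-20^\circ,154^\circ]$, whose opening is less than $180^\circ$. They cannot cancel.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{th1}(a)]
By Lemmas~\ref{realize} and~\ref{sector}, it suffices to solve \eqref{J} with a piecewise continuous profile on an interval inside $(-\pi/2,\pi/2)$, such that $\hat D\ne0$ on $\Gamma_{\pi/3}$. By reflection we may take $\alpha\le0$.

Suppose $\Lambda>\Lambda_1$. Let $\ell_1$ be the value of $\ell$ on the curve \eqref{L1} at the given $\alpha$. For fixed $\ell\le\ell_1$, slide a type I interval from the centered position until $w=\pi/2$. The derivative of $\arg I$ with respect to $\sin w$ is $\Ima[(e^{iw/2}-e^{-iv/2})/I]>0$. Hence exactly one position has $\arg I=|\alpha|/2$. It depends continuously on $\ell$, and it has $w<\pi/2$ when $\ell<\ell_1$. The corresponding coupling $4\Delta/|J|^2$ equals $\Lambda_1$ at $\ell_1$, and it is at least $4\Delta/\ell$. So it equals $\Lambda$ for some $\ell<\ell_1$, and Lemma~\ref{zeros} applies.

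Suppose $\Lambda>\Lambda_2$. Let $v$, $J_2$ and $\hat D_2$ belong to the type II profile for the given $\alpha$, and put $\rho_0=\sqrt{\Lambda_2/\Lambda}<1$. On $[-w,w]$ with $w<\pi/2$, take
\[
\sigma=\rho_0\sgn(u+v)+p\cos\tfrac u2+q\sin\tfrac u2 .
\]
The coefficient $p$ changes only $\Rea J$, and $q$ changes only $\Ima J$. Choose them so that $J=\rho_0J_2$, which is \eqref{J}. As $w\to\pi/2$ we have $p,q\to0$, so eventually $|\sigma|\le1$. Since $k$ is bounded, $\hat D\to\rho_0^2\hat D_2$ uniformly on $\Gamma_{\pi/3}$. By Lemma~\ref{zeros}, $\hat D$ has no zeros there when $w$ is close to $\pi/2$.
\end{pf}

In the first construction all signs are $+1$. So for $\Lambda>\Lambda_1$, stable two-cluster states of the kind observed in Ref.~\onlinecite{source} exist at every adaptation rate.

\section{Loss of stability}\label{sec:loss}

\subsection{Weak coupling}

Let $\mathcal J$ be the set of values of $J$ over all profiles. It contains $0$ and is compact, by weak-$*$ compactness of $\{|\sigma|\le1\}$ and the bound $|J|\le\sqrt\ell$. By \eqref{J}, the smallest coupling corresponds to the point of $\mathcal J$ farthest from the origin on the line $e^{-i\alpha/2}\mathbb R$.

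\begin{lemma}\label{extremal}
Up to the two symmetries of \eqref{J}, every nonzero boundary point of $\mathcal J$ comes from a profile of type I with $w=\pi/2$, or from a profile of type II.
\end{lemma}

\begin{pf}
For a fixed interval, the values of $J$ form a compact convex set. Its support function in the direction $ie^{i\chi}$ is
\[
H=\ell^{-1/2}\int_{u_0}^{u_1}\bigl|\sin(\tfrac u2-\chi)\bigr|\cos u\,du .
\]
A boundary point $J$ of $\mathcal J$ is also on the boundary of this convex set. Hence $\Ima(e^{-i\chi}J)=H$ for some $\chi$. This forces $\sigma=\sgn\sin(u/2-\chi)$ almost everywhere, so $\sigma$ changes sign at most once.

\emph{Step 1: no sign change.} Take $\sigma=1$. The derivatives of $J$ with respect to $\sin u_0$ and $\sin u_1$ are $-\ell^{-1/2}(e^{iu_0/2}-Z/2)$ and $\ell^{-1/2}(e^{iu_1/2}-Z/2)$. The line through $e^{iu_0/2}$ and $e^{iu_1/2}$ is at distance at least $1/\sqrt2$ from the origin, so it misses $Z/2$. The derivatives are therefore independent over $\mathbb R$. If both endpoints were inside $(-\pi/2,\pi/2)$, then $J$ would be interior to $\mathcal J$. So one endpoint is $\pm\pi/2$.

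\emph{Step 2: one sign change, first variation.} Take $\sigma=\sgn(u-u_*)$ with $u_0<u_*<u_1$, so that $\chi=u_*/2$. We must show that the interval is $[-\pi/2,\pi/2]$. If it is not, by symmetry we may assume $u_0>-\pi/2$. Put $f(u)=\sin\frac{u-u_*}2$ and
\begin{gather*}
h=\av{|f|},\qquad X=\av{\sigma\cos\tfrac{u-u_*}2},\qquad c_0=\cos u_0,\qquad c_*=\cos u_*,\\
S=\sin\tfrac{u_*-u_0}2,\qquad C=\cos\tfrac{u_*-u_0}2 .
\end{gather*}
Keep $u_1$ and the point $J$ fixed, and vary $\ell$ by moving $u_0$. Consider
\[
\Phi(\ell,\chi)=H(\ell,\chi)-\Ima(e^{-i\chi}J).
\]
At the original $\ell$, the function $\Phi$ is nonnegative and vanishes only at $\chi=u_*/2$ modulo $2\pi$. It is smooth near that zero. If some nearby $\ell$ gave $\Phi>0$ for all $\chi$, then $J$ would be interior to the corresponding convex set, and hence to $\mathcal J$. Therefore $\Phi_\ell=0$ at the zero, and the Hessian there is not positive definite.

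Since $\sqrt\ell\,\Phi_\ell=S-h/2$, we get $S=h/2\le1/2$ and $C\ge\sqrt3/2$. If $u_1<\pi/2$, the same argument would give $f(u_1)=h/2$. This is impossible, because $|f|$ is largest at an endpoint and has mean $h>0$. Hence $u_1=\pi/2$. For the same reason $f(u_1)>S$, that is, $u_1-u_*>u_*-u_0$.

\emph{Step 3: second variation.} Differentiating again and using $S=h/2$,
\[
\sqrt\ell\,\Phi_{\ell\ell}=\frac C{2c_0}+\frac h{4\ell},\qquad \sqrt\ell\,\Phi_{\ell\chi}=C+\frac X2,\qquad \sqrt\ell\,\Phi_{\chi\chi}=4c_* .
\]
With $r=c_*/c_0$, the Hessian determinant multiplied by $\ell$ is
\begin{equation}\label{W}
W=2Cr+\frac{c_*h}\ell-\Bigl(C+\frac X2\Bigr)^2=C(2r-C-X)+\frac{c_*h}\ell-\frac{X^2}4 .
\end{equation}
We show that $W>0$, which contradicts Step 2.

Let $X\le0$. Then $0<C+X/2\le C$. Concavity of the cosine gives $r\ge(u_1-u_*)/(u_1-u_0)>1/2$. Hence $W>C-C^2\ge0$.

Let $X>0$. Denote by $\eta=(1-\sin u_*)/\ell$ the fraction of oscillators with $\sigma=1$. Then $X\le\eta-C(1-\eta)$, so $C+X\le2\eta$. Moreover $r>\eta$, because $\cos u/(1-\sin u)$ is increasing.

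To bound $h$, let $\hat c$ be the maximum of $\cos u$ on $[u_*,u_1]$, and put $Y(u)=\int_{u_*}^u\cos\frac{x-u_*}2\cos x\,dx$. On that interval $Y\le2\hat cf$, so
\[
\ell h\ge\int_{u_*}^{u_1}fY'\,du\ge\frac{Y(u_1)^2}{4\hat c}\ge\frac{\ell^2X^2}{4\hat c}.
\]
Inserting these bounds into \eqref{W} gives
\[
W\ge2C(r-\eta)-\tfrac14X^2(1-c_*/\hat c).
\]
If $u_*\ge0$, then $\hat c=c_*$ and $W>0$. If $u_*<0$, then $\hat c=1$ and $\ell>1$, so $h\ge X^2/4$. In that case
\[
r-\eta>r-1\ge c_*-c_0\ge(u_*-u_0)|\sin u_*|\ge2S(1-c_*)=h(1-c_*)\ge\tfrac14X^2(1-c_*).
\]
Since $2C>1$, we again get $W>0$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{th1}(b)]
Otherwise Lemma~\ref{necessary} gives a profile that satisfies \eqref{J} with $\Lambda<\Lambda_c$. The farthest point of $\mathcal J$ on the line $e^{-i\alpha/2}\mathbb R$ is a nonzero boundary point. By Lemma~\ref{extremal}, $4\Delta/|J|^2$ equals $\Lambda_1$ or $\Lambda_2$ at that point. Hence $\Lambda\ge\Lambda_c$, a contradiction.
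\end{pf}

\subsection{Slow adaptation}

\begin{pf}[Proof of Theorem~\ref{th1}(c)]
Otherwise Lemma~\ref{necessary} gives a profile for which $q=2K\min c$ satisfies $q\ge\Lambda\sin\beta-\varepsilon>0$. Its interval has length $u_1-u_0\le\ell/\min c=4\Delta/q$. Let $\bar u$ be the midpoint. Since $Z=\pm Re^{-i\alpha/2}$,
\[
R\Bigl|\sin\frac{\alpha+\bar u}2\Bigr|=\bigl|\Ima(Ze^{-i\bar u/2})\bigr|\le\frac{u_1-u_0}4\le\frac\Delta q .
\]
Here $|\alpha|>\pi/2\ge|\bar u|$, so the square of the sine is at least $\sin^2(|\alpha|/2-\pi/4)=(1-|\cos\beta|)/2$. Combining this with $q\le2K=\Lambda R^2$ gives $q^3\le2\Lambda\Delta^2/(1-|\cos\beta|)$. This contradicts the assumption on $\varepsilon$.
\end{pf}

Together with Theorem~\ref{th2}, this shows that for $\sin\beta>0$ the critical adaptation rate is $(1+o(1))\Lambda\sin\beta$ as $\Lambda\to\infty$. For these rules, at fixed $\varepsilon$, too strong a coupling also destroys stable synchronization.

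\subsection{The boundary}

Both curves increase with $|\alpha|$. On the curve \eqref{L2}, the derivative of $a^2+b^2$ in $v$ is $2(a\cos\frac v2-b\sin\frac v2)\cos v$. It is positive for $0<v<\pi/2$, since $a\ge\frac43\sin\frac v2$ and $b<\frac13$. On the curve \eqref{L1}, $d|J|^2/d\ell=2\av{\cos\frac{u+v}2}-|Z|^2$. This is positive, since $|Z|<1$ and $\av{\cos\frac{u+v}2}\ge1-\av{u+v}/\pi\ge1/2$.

With $x=v/2+\pi/4$, we have $a-b=a_0(2\sin^3x-1)$ and $a+b=a_0(1-2\cos^3x)$. This gives the following thresholds.
\begin{center}
\begin{tabular}{lll}
\hline
Rule & $\beta$ & $\Lambda_c/\Delta$\\
\hline
Hebbian & $3\pi/2$ & $9/4$\\
Odd (spike-timing type)\quad & $0,\ \pi$\qquad & $\frac92\bigl[1-2(1-2^{-2/3})^{3/2}\bigr]^{-2}\approx14.9$\\
Anti-Hebbian & $\pi/2$ & $\frac92(3+2\sqrt2)\approx26.2$\\
\hline
\end{tabular}
\end{center}
The Hebbian value is the one given by the usual two-cluster self-consistency calculation. The other two rules lie outside the range of the two-cluster curve \eqref{L1}.

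Reference~\onlinecite{source} uses $\Lambda=4$ and $\Delta=\varepsilon=1$. On the curve \eqref{L1}, $\Lambda_1=4$ at $v\approx0.038$, where $|\alpha|\approx0.548$. On the curve \eqref{L2}, $v=\pi/4$ already gives $\Lambda_2>4$, at $|\alpha|\approx0.42$. The endpoints of the synchronization interval are therefore $\beta\approx4.16$ and $\beta\approx5.26$. This agrees with the observation there that $\beta=4.15$ lies just outside the interval for $N=100$.

On the curve \eqref{L1}, the oscillator at the edge of its locking range has the highest natural frequency if $\alpha<0$, and the lowest if $\alpha>0$. This also matches the simulations of Ref.~\onlinecite{source}. On the curve \eqref{L2}, both extreme oscillators reach the edge together.

\section{Conclusion}\label{sec:concl}

First, every adaptation rule in the family \eqref{model} admits stable synchronization of a large heterogeneous triadic network. For uniform frequencies, half of these rules cannot stably synchronize a large pairwise network. Second, the coupling threshold for uniform frequencies is exactly $\min(\Lambda_1,\Lambda_2)$, and no arrangement of the oscillators lowers it. Third, for $\pi\le\beta\le2\pi$ this threshold holds at every adaptation rate. The remaining rules need fast adaptation, with a critical rate asymptotic to $\Lambda\sin\beta$.

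These results concern local stability and complete synchronization. We have not estimated basins of attraction, and the states with mixed signs need not be reached from the initial conditions used in Ref.~\onlinecite{source}. We have not addressed chimera states. For $0<\beta<\pi$ and moderate $\Lambda$, the adaptation rates between the bounds in Theorem~\ref{th1}(a) and (c) remain undecided.

\section*{Data availability}
No data were generated. All decimal values computed here are evaluations of the stated formulas.

\begin{thebibliography}{99}
\bibitem{berner19} R. Berner, E. Sch\"oll, and S. Yanchuk, ``Multiclusters in networks of adaptively coupled phase oscillators,'' SIAM J. Appl. Dyn. Syst. \textbf{18}, 2227 (2019).
\bibitem{berner21} R. Berner, S. Vock, E. Sch\"oll, and S. Yanchuk, ``Desynchronization transitions in adaptive networks,'' Phys. Rev. Lett. \textbf{126}, 028301 (2021).
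\bibitem{anwar} M. S. Anwar, S. N. Jenifer, P. Muruganandam, D. Ghosh, and T. Carletti, ``Synchronization in adaptive higher-order networks,'' arXiv:2408.12235.
\bibitem{bronski} J. C. Bronski, Y. He, X. Li, Y. Liu, D. R. Sponseller, and S. Wolbert, ``The stability of fixed points for a Kuramoto model with Hebbian interactions,'' arXiv:1611.09941.
\bibitem{skardal} P. S. Skardal and A. Arenas, Phys. Rev. Lett. \textbf{122}, 248301 (2019).
\bibitem{xu} C. Xu and P. S. Skardal, ``Spectrum of extensive multiclusters in the Kuramoto model with higher-order interactions,'' Phys. Rev. Research \textbf{3}, 013013 (2021).
\bibitem{moyal} B. Moyal, P. Rajwani, S. Dutta, and S. Jalan, ``Rotating clusters in phase-lagged Kuramoto oscillators with higher-order interactions,'' arXiv:2307.14683.
\bibitem{kachhvah} A. D. Kachhvah and S. Jalan, ``Hebbian plasticity rules abrupt desynchronization in pure simplicial complexes,'' arXiv:2110.13553.
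\bibitem{source} A. A. Emelianova and V. I. Nekorkin, ``Adaptation rules inducing synchronization of heterogeneous Kuramoto oscillator network with triadic couplings,'' arXiv:2311.06039.
\bibitem{review} A. A. Emelianova and V. I. Nekorkin, ``Synchronization and chaos in adaptive Kuramoto networks with higher-order interactions: A review,'' Regul. Chaotic Dyn. \textbf{30}, 57 (2025).
\bibitem{daido} H. Daido, ``Multibranch entrainment and scaling in large populations of coupled oscillators,'' Phys. Rev. Lett. \textbf{77}, 1406 (1996).
\bibitem{komarov} M. Komarov and A. Pikovsky, ``The Kuramoto model of coupled oscillators with a bi-harmonic coupling function,'' arXiv:1404.7292.
\bibitem{peteri} N. Peteri, S. Olmi, and A. Torcini, ``The $\pi$-transition: A tipping point for the Kuramoto model with repulsive triadic interaction,'' arXiv:2612.06525.
\bibitem{omelchenko} O. E. Omel'chenko and M. Wolfrum, ``Nonuniversal transitions to synchrony in the Sakaguchi--Kuramoto model,'' Phys. Rev. Lett. \textbf{109}, 164101 (2012).
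\bibitem{pikovsky} A. Pikovsky, ``Discontinuous transition to synchrony in the Kuramoto--Sakaguchi model with a uniform distribution of frequencies,'' arXiv:2604.10711.
\bibitem{mirollo} R. E. Mirollo and S. H. Strogatz, ``The spectrum of the locked state for the Kuramoto model of coupled oscillators,'' Physica D \textbf{205}, 249 (2005).
\end{thebibliography}

\end{document}
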